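\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}
\newcommand{\ST}{\mathrm{ST}}\newcommand{\USp}{\mathrm{USp}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\U}{\mathrm U}
\newcommand{\Or}{\mathrm O}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\operatorname{Aut}}\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\cs}[1]{\mathbf{#1}}

\begin{document}
\title{Sato--Tate groups of simple abelian fourfolds\\ without complex multiplication}
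\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Sato--Tate groups of all geometrically simple abelian fourfolds without complex multiplication over number fields. Up to conjugacy in $\USp(8)$ there are exactly $125$. They give rise to $92$ Galois types, and we identify the $14$ types that fail to determine the group. The proof is unconditional; in particular, it does not assume the Mumford--Tate conjecture for fourfolds with endomorphism ring $\Z$.
\end{abstract}

\section{Introduction}

The normalized Euler factors of an abelian variety $A$ of dimension $g$ over a number field are expected to be distributed like the characteristic polynomials of a compact group $\ST_A\subseteq\USp(2g)$. To make this prediction explicit, one must know which groups arise. Fit\'e, Kedlaya, Rotger, and Sutherland found $52$ for surfaces \cite{FKRS}, and Fit\'e, Kedlaya, and Sutherland went on to treat threefolds \cite{FKS}.

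Both works use the fact that for $g\le3$ the group can be read off from the endomorphisms of $A$ and the Galois action on them. This fails for $g=4$, even when $A$ is geometrically simple. In this paper we classify the Sato--Tate groups of simple fourfolds without complex multiplication (CM), including those that the endomorphisms do not control.

Throughout, $k$ is a number field with absolute Galois group $G_k$, and $D=\End(A_{\Qbar})\otimes\Q$. The words \emph{simple} and \emph{CM} refer to $A_{\Qbar}$. We write $C_n$ and $D_n$ for the cyclic group of order $n$ and the dihedral group of order $2n$.

\subsection{The classification}

\begin{theorem}\label{main}
Up to conjugacy in $\USp(8)$, exactly $125$ groups occur as Sato--Tate groups of simple non-CM abelian fourfolds over number fields. They are described in \S\ref{upper} and counted in Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]
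\centering\small
\caption{The groups, sorted by their identity component $G^0$. Here $N$ is the normalizer of $G^0$ in $\USp(8)$.}\label{tab}
\vspace{4pt}
\begin{tabular}{llllr}
Case & $D$ & $G^0$ & $N/G^0$ & Groups\\\hline
$\cs A$ & $\Q$ & $\USp(8)$ & $1$ & 1\\
$\cs B$ & real quadratic & $\USp(4)^2$ & $S_2$ & 2\\
$\cs C$ & totally real quartic & $\SU(2)^4$ & $S_4$ & 4\\
$\cs D$ & imaginary quadratic, $(3,1)$ & $\U(4)$ & $C_2$ & 2\\
$\cs E$ & quartic CM, $(2,0),(1,1)$ & $\U(2)^2$ & $C_2\wr S_2$ & 5\\
$\cs F$ & indefinite quaternion over $\Q$ & $\USp(4)$ & $\Or(2)$ & 10\\
$\cs G$ & totally indefinite quaternion & $\SU(2)^2$ & $\Or(2)\wr S_2$ & 57\\
 & \quad over a real quadratic field\\
$\cs H$ & definite quaternion over $\Q$ & $\SO(4)$ & $C_2\times\SO(3)$ & 32\\
$\cs W$ & imaginary quadratic, $(2,2)$ & $\SU(4)$ & $\Or(2)$ & 10\\
$\cs M$ & $\Q$ & $\SU(2)^{\otimes3}$ & $S_3$ & 2\\\hline
\end{tabular}
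\end{table}

The pairs in the second column are the multiplicities of conjugate embeddings of $D$ in the tangent space. In cases $\cs F,\cs G,\cs H$ the group $G^0$ acts on two copies of its standard representation. In cases $\cs D,\cs E,\cs W$ it acts on the standard representation plus its dual. In case $\cs M$, first exhibited by Mumford \cite{Mu}, it is the image of $\SU(2)^3$ acting on $\C^2\otimes\C^2\otimes\C^2$.

\subsection{Galois types}

Following \cite{FKRS}, the \emph{Galois type} of $A$ is the $\R$-algebra $D_\R$ together with the finite group of automorphisms induced by $G_k$, up to isomorphism. For surfaces it carries the same information as $\ST_A$.

\begin{theorem}\label{types}
Simple non-CM abelian fourfolds over number fields have exactly $92$ Galois types. Within this class of fourfolds, a Galois type determines the Sato--Tate group if and only if $D_\R$ is not $\R$, $\C$, or $\mathbb H$. This leaves $14$ types, which are shared among $47$ groups.
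\end{theorem}

\subsection{Earlier work and method}

The identity components are due to Moonen and Zarhin \cite{MZ}; our task is to find the component groups. Silverberg and Zarhin showed that a monodromy group can be disconnected even when all endomorphisms are rational \cite{SZ}. Further examples are due to Cantoral-Farf\'an, Lombardo, and Voight for definite quaternion algebras \cite{CLV}. The relation between exceptional Hodge classes and Sato--Tate groups is studied by Gallese, Goodson, and Lombardo \cite{GGL}.

The upper bound comes from rationality of the Galois action. In case $\cs M$ we obtain it from a theorem of Pink \cite{Pi} by varying the prime $\ell$. For existence, we use the monodromy of moduli spaces and Serre's specialization theorem. Components that geometric monodromy does not supply are read off at a split CM point of the moduli space. Case $\cs M$ uses instead the rigidity of the $(2,3,7)$ triangle group and Ribet's descent up to isogeny.

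\subsection{What is not proved}

These results fall short of the main conjectures of the subject. We prove no new case of equidistribution or of the Mumford--Tate conjecture. Nor do we classify the groups of nonsimple or CM fourfolds, or decide which groups occur over $\Q$.

\section{The Sato--Tate group and its components}

\subsection{$\ell$-adic monodromy}

Fix a polarization of $A$ over $k$, with Rosati involution $*$. Fix also a prime $\ell$ and an embedding $\Q_\ell\hookrightarrow\C$. Let $\varrho$ be the representation of $G_k$ on $V_\ell(A)$, with multiplier $\chi$, and let $G_\ell$ be the Zariski closure of its image. Then $\ST_A$ is a maximal compact subgroup of $(G_\ell\cap\Sp_8)(\C)$, and has the same component group as $G_\ell$ \cite[\S2.1]{FKRS}. We use the following facts.
\begin{itemize}
\item The group $G_\ell$ contains the scalars \cite{Bo}.
\item The rank of $G_\ell$ and the kernel of $G_k\to\pi_0(G_\ell)$ do not depend on $\ell$ \cite{Se81}.
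\item Every group between $\ST_A^0$ and $\ST_A$ is the Sato--Tate group of $A$ over a finite extension of $k$, since $G_k\to\pi_0(\ST_A)$ is surjective.
\end{itemize}

\begin{theorem}[Moonen--Zarhin \cite{MZ}]\label{mz}
If $A$ is a simple non-CM fourfold, then $D$, its multiplicities, and $G^0=\ST_A^0$ are as in one of the rows of Table~\ref{tab}.
\end{theorem}

Cases $\cs A$ and $\cs M$ have different ranks, so the row is independent of $\ell$.

\subsection{Normalizers}

Conjugacy classes of closed subgroups of $\USp(8)$ with identity component conjugate to $G^0$ correspond to conjugacy classes of finite subgroups of $N/G^0$. Put $\Gamma_A=\ST_A/G^0$. Since $-1\in G^0$ in every row, $\sigma\mapsto\chi(\sigma)^{-1/2}\varrho(\sigma)$ defines a surjection $G_k\to\Gamma_A$.

Finite subgroups of a compact Lie group that are conjugate in its complexification are already conjugate. We may therefore compute $\Gamma_A$ with complex groups.

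\begin{lemma}\label{norm}
The groups $N/G^0$ are as in Table~\ref{tab}. In cases $\cs A$--$\cs G$ we may identify $N/G^0$ with $\Aut(D_\R,*)$ so that $\Gamma_A$ is conjugate to the image of $G_k$.
\end{lemma}

\begin{proof}
The commutant of $G^0$ is $D_\C$, so the normalizer of $G^0_\C$ in $\Sp_8(\C)$ acts on $(D_\C,*)$. In cases $\cs A$--$\cs G$ the kernel of this action is $G^0_\C$. Every automorphism of $(D_\C,*)$ occurs, because the simple $D_\C$-modules all have the same multiplicity in $\C^8$. Finally, $\Aut(D_\R,*)$ is a maximal compact subgroup of $\Aut(D_\C,*)$. It is the group in the table; here $\Aut(\mathrm M_2(\R),\text{transpose})$ is identified with $\Or(2)$ by its action on symmetric matrices of trace zero.

In case $\cs H$, write $\C^8=\C^4\otimes\C^2$. An element of $N$ normalizes $\mathrm M_4(\C)\otimes1$, so it has the form $a\otimes b$. After moving a scalar, $a\in\Or(4)$ and $b\in\SU(2)$. The isomorphism with $C_2\times\SO(3)$ is $(\det a,\pm b)$, and the second coordinate records the action on $D_\C$.

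In case $\cs W$, the group $N$ is generated by $\U(4)$ and an element of square $-1$ that acts on $\U(4)$ by complex conjugation. The determinant identifies $\U(4)/\SU(4)$ with the rotations in $\Or(2)$.

In case $\cs M$, the centralizer of $G^0$ is $\{\pm1\}\subset G^0$. The outer automorphisms of its Lie algebra are the permutations of the three factors, and these are induced by permuting the tensor factors.
\end{proof}

\section{A group-theoretic classification}\label{upper}

In this section we show that there are at most $125$ groups. The subgroups of $N/G^0$ that we list are pairwise nonconjugate.

\subsection{Cases $\cs A$--$\cs E$}\label{fields}

Here $D$ is a field, and $\Gamma_A\subseteq\Aut(D)$ acts freely on its complex embeddings. This gives one group in case $\cs A$ and two in each of cases $\cs B,\cs D$. In case $\cs C$ it gives the four subgroups $1,C_2,C_4,C_2^2$ of $S_4$ that act freely. In case $\cs E$ it gives five classes:
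\begin{equation}\label{five}
1,\qquad\langle\rho\rangle,\qquad\langle\sigma\rangle,\qquad\langle\rho,\sigma\rangle,\qquad C_4.
\end{equation}
Here $\rho$ is complex conjugation on $D_\R=\C^2$, and $\sigma$ exchanges the two coordinates.

\subsection{Cases $\cs F$ and $\cs G$}\label{indef}

Let $F$ be the center of $D$. The Rosati involution has the form $x^*=\mu^{-1}\bar x\mu$, where $\mu^2\in F$ is totally negative. Put $L=F(\mu)$, a CM field, and write $D=L\oplus Lj$ with $ja=\bar aj$ for $a\in L$.

An automorphism of $(D,*)$ preserves $F\mu$, and hence $L$ and $Lj$. It is determined by its semilinear action on the $L$-line $Lj$. Thus $\Gamma_A$ is a finite subgroup of $L^\times\rtimes\Aut(L)$, and its embedding in $N/G^0$ is its action on $Lj\otimes\R$. In particular, $\Gamma_A\cap L^\times$ is a group $\mu_n$ of roots of unity.

In case $\cs F$ the field $L$ is imaginary quadratic. We obtain the ten subgroups $C_n,D_n$ of $\Or(2)$ with $n\in\{1,2,3,4,6\}$. Case $\cs G$ is settled by the next result.

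\begin{proposition}\label{57}
As $L$ ranges over quartic CM fields, the finite subgroups $\Gamma$ of $L^\times\rtimes\Aut(L)$ give exactly $57$ conjugacy classes in $\Or(2)\wr S_2$. Each class arises with $L$ biquadratic or $L=\Q(\zeta_5)$.
\end{proposition}

\begin{proof}
Write $\Or(2)\wr S_2=T\rtimes W$, with $T=\U(1)^2$ and $W=C_2\wr S_2$. The image $Q$ of $\Gamma$ in $W$ is one of the groups \eqref{five}. Moreover
\[
\Gamma\cap T=\{(\zeta,\zeta^a):\zeta\in\mu_n\}
\]
for some $a\in(\Z/n)^\times$. Either $n\in\{1,2,3,4,6\}$ and $a=\pm1$, or $n\in\{5,8,10,12\}$, $L=\Q(\zeta_n)$, and $a\ne\pm1$. In both cases $n$ determines $\Gamma\cap T$ up to the action of $W$.

\medskip\noindent\textbf{$Q=1$ or $\langle\rho\rangle$.}
All elements of $T\rho$ are $T$-conjugate, so there are nine classes for each $Q$. They are attained by $\mu_n$ and $\mu_n\rtimes\langle\rho\rangle$.

\medskip\noindent\textbf{$Q=C_4$.}
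Now $L$ is cyclic, so $n\in\{1,2,5,10\}$. If $w$ generates $Q$, all elements of $Tw$ are $T$-conjugate. We get four classes, attained by $\mu_n\rtimes\Aut(L)$ for $L=\Q(\zeta_5)$.

\medskip\noindent\textbf{$Q=\langle\sigma\rangle$.}
Here $L$ is biquadratic, so $n\ne5,10$, and $\sigma$ acts on $\mu_n$ with exponent $a$. Let $s=(c_1,c_2)\sigma\in\Gamma$. Its $T$-conjugacy class is determined by $s^2=(c_1c_2,c_1c_2)$. Replacing $s$ by $\zeta s$ multiplies $s^2$ by $\zeta^{1+a}$. The classes are therefore distinguished by $n$, $a$, and the image of $s^2$ in
\[
H(n,a)=\{\zeta\in\mu_n:\zeta^a=\zeta\}/\mu_n^{1+a}.
\]
For the permitted values of $a$, this group is trivial when $n=1,3,8$ and has order two when $n=2,4,6,12$. For $n=1,2,3,4,6,8,12$ we thus get $1,2,2,4,4,2,4$ classes, or $19$ in all. Each occurs inside one of the groups constructed next.

\medskip\noindent\textbf{$Q=\langle\rho,\sigma\rangle$.}
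After conjugation, $\Gamma=\langle\mu_n,\rho,s\rangle$ with $s=(c_1,c_2)\sigma$. Then
\[
s^2=(c_1c_2,c_1c_2),\qquad(s\rho)^2=(c_1/c_2,c_2/c_1).
\]
These squares determine $(c_1,c_2)$ up to sign, and conjugation by $(-1,1)$ changes that sign. By changing first the lift of $\sigma$ and then the lift of $\rho$, we can alter the two squares independently by elements of $\mu_n^{1+a}$ and $\mu_n^{1-a}$. Thus the invariant is the class of
\[
(s^2,(s\rho)^2)\quad\text{in}\quad H(n,a)\times H(n,-a),
\]
up to exchanging $\sigma$ and $\sigma\rho$. For $n=1,2,3,4,6,8,12$ this leaves $1,3,1,4,4,1,4$ candidates.

To see which occur, return to $L^\times\rtimes\Aut(L)$. A lift $b\rho$ of finite order has $b\bar b=1$, so it is conjugate to $\rho$ by Hilbert's Theorem~90. Then $s=c\sigma$, where
\[
c/\bar c\in\mu_n,\qquad s^2=c\,\sigma(c),\qquad(s\rho)^2=c\,\sigma(\bar c).
\]
Taking $c=1$ gives the trivial class for every $n$. The following choices give all the other candidates for $n=2,4,6$.
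\[
\begin{array}{c|c|c|c|c}
n&L&\text{field fixed by }\sigma&c&(s^2,(s\rho)^2)\\\hline
2,4&\Q(\zeta_8)&\Q(i)&1+\sqrt2&(-1,-1)\\
2&&&i&(-1,1)\\
4&&&\zeta_8&(-i,-1)\\
4&&&\zeta_8(1+\sqrt2)&(i,1)\\\hline
6&\Q(\sqrt{-3},\sqrt{13})&\Q(\sqrt{-3})&c'=(3+\sqrt{13})/2&(-1,-1)\\
6&&&c''=\sqrt{-3}/(4+\sqrt{13})&(-1,1)\\
6&&&c'c''&(1,-1)
\end{array}
\]

For $n=12$ we must have $L=\Q(\zeta_{12})$, and we may assume that $\sigma$ fixes $i$. Multiplying $c$ by a root of unity, we may assume $c/\bar c\in\{1,i\}$. Then $c=f$ or $c=(1+i)f$ with $f\in\Q(\sqrt3)$. If $r$ is the norm of $f$ to $\Q$, the pair of squares is $(r,r)$ or $(2ir,2r)$. Neither $-1$ nor $2$ is a norm from $\Q(\sqrt3)$, as one sees modulo $3$. Hence only $(1,1)$ and $(-i,-1)$ are possible. They are attained by $f=1$ and $f=(1+\sqrt3)^{-1}$. Two candidates disappear and $16$ remain.

The total is $9+9+4+19+16=57$.
\end{proof}

\subsection{Case $\cs H$}

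The image of $\Gamma_A$ in $\SO(3)$ acts on the three-dimensional rational space of pure quaternions in $D$. Its elements have rational trace, and hence order $1,2,3,4$, or $6$. The image is therefore one of the eleven groups
\[
C_1,\ C_2,\ C_3,\ C_4,\ C_6,\ D_2,\ D_3,\ D_4,\ D_6,\ A_4,\ S_4.
\]
A subgroup of $C_2\times\SO(3)$ with image $H$ is $H$, or $C_2\times H$, or the graph of a nontrivial character $H\to C_2$. Up to conjugacy there is one such character for each of $C_2,C_4,C_6,D_2,D_3,S_4$, and there are two for each of $D_4,D_6$. This gives $11+11+10=32$ classes; the same enumeration appears in \cite[\S3.4]{FKRS}. Each class has a representative in $C_2\times S_4$ or $C_2\times D_6$.

\subsection{Case $\cs W$}

Let $V=H_1(A_\C,\Q)$. Since the multiplicities are $(2,2)$, the $D$-line $P=(\bigwedge^4_DV)(-2)$ consists of Hodge classes. Hodge classes on abelian varieties are absolutely Hodge, so $G_k$ preserves the $\Q$-space $P$ inside $P\otimes\Q_\ell$ and acts on it through a finite quotient \cite[2.9, 2.11]{De}.

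An element of $G_k$ acting trivially on $D$ acts on $P$ by its normalized determinant. That determinant is therefore a root of unity in $D$. So $\Gamma_A$ is one of the ten subgroups $C_n,D_n$ of $\Or(2)$ with $n\in\{1,2,3,4,6\}$.

\subsection{Case $\cs M$}

We use the following theorem of Pink \cite[Theorem~5.13]{Pi}. If $\End(A_{\Qbar})=\Z$, there is a connected reductive group $G$ over $\Q$, with $\Q$-simple derived group, such that $G_\ell^0\simeq G_{\Q_\ell}$ for a set of primes $\ell$ of density one.

\begin{proposition}
In case $\cs M$, the group $\Gamma_A\subseteq S_3$ has order $1$ or $3$.
\end{proposition}

\begin{proof}
The group $G_\Q$ permutes the three geometric simple factors of $G$ transitively. By Chebotarev's theorem, there is an $\ell$ in Pink's set for which the image of $G_{\Q_\ell}$ in $S_3$ contains a $3$-cycle. Each $\varrho(\sigma)$ is a $\Q_\ell$-rational point of $G_\ell$, so the permutation it induces commutes with this $3$-cycle. Thus $\pi_0(G_\ell)\subseteq C_3$ for this $\ell$. The order of $\pi_0(G_\ell)$ is independent of $\ell$.
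\end{proof}

Adding up the cases gives $1+2+4+2+5+10+57+32+10+2=125$.

\section{Realizability}

We now show that every group of \S\ref{upper} occurs. Since we may enlarge $k$, it suffices to find a fourfold in the correct row for which $\Gamma_A$ contains the desired group.

\subsection{Monodromy of moduli spaces}

We recall Serre's specialization theorem (\cite{Se81}, \cite[\S10.6]{Se97}). Let $\cA$ be an abelian scheme over a normal connected variety $Y$ over a number field. Then for some closed point $y$, the $\ell$-adic Galois image of $\cA_y$ equals the image of $\pi_1(Y)$. If $Y$ is open in $\mathbb P^1$, the rational points for which this fails form a thin set, so one may take $y$ with coordinate in $\Q$.

Let $A_0$ be a polarized fourfold over $\Qbar$, and let $\cO\subseteq\End(A_0)$ be a Rosati-stable order in a division algebra. Put $\Lambda=H_1(A_0(\C),\Z)$. By a \emph{symmetry} we mean a pair $(\sigma,\phi)$, where $\sigma\in G_\Q$ and $\phi\colon{}^\sigma\!A_0\to A_0$ is an isomorphism of polarized varieties taking ${}^\sigma\cO$ onto $\cO$. The symmetries form a profinite group $\mathcal G$, which acts on $V_\ell(A_0)$.

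\begin{lemma}\label{family}
There is a polarized fourfold $A$ over a number field, with an action of $\cO$ over $\Qbar$ having the same multiplicities as on $A_0$, and an $\cO$-linear similitude $V_\ell(A)\simeq V_\ell(A_0)$ under which $G_\ell$ contains:
\begin{enumerate}
\item[(a)] every element of $\Sp(\Lambda)$ that normalizes $\cO$;
\item[(b)] the image of $\mathcal G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the fine moduli scheme over $\Q$ of fourfolds with a polarization of the given degree, a compatible action of $\cO$, and a basis of the $3$-torsion. It is smooth and quasiprojective. The finite group $B=\Aut(\cO,*)\times\GL_8(\Z/3)$ acts on $M$ and on its universal abelian scheme.

To make the action free we use the Godeaux--Serre device. Let $U$ be the open subset of a faithful rational representation of $B$ on which $B$ acts freely. The abelian scheme descends to the smooth variety $(M\times U)/B$. Let $Y$ be the component containing the image of $(m,u)$, where $m$ represents $A_0$ and $u\in U(\Q)$. By specialization, it suffices to find (a) and (b) in the image of $\pi_1(Y)$.

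The positive complex structures on $\Lambda_\R$ that commute with $\cO$ form a connected symmetric domain. An element $\delta$ as in (a) preserves this domain. A path from the complex structure of $A_0$ to its $\delta$-translate gives a path in $M(\C)$ from $m$ to $bm$, where $b\in B$ is induced by $\delta$. Together with a path from $u$ to $bu$, it gives a loop in $Y$ with monodromy $\delta^{\pm1}$.

For (b), the action of a symmetry on $\cO$ and $A_0[3]$ defines a homomorphism $\mathcal G\to B$. Let $\mathcal G$ act on $U_{\Qbar}$ through $G_\Q\times B$. An automorphism of a polarized variety that fixes its $3$-torsion is trivial, so $\mathcal G$ embeds as an open subgroup of $G_\Q\times B$. Hence $U_{\Qbar}$ is a connected pro-\'etale $\mathcal G$-cover of a variety $Z$ over a number field. The abelian scheme $(A_0\times U_{\Qbar})/\mathcal G$ over $Z$ is pulled back from $Y$, and its monodromy is the action of $\mathcal G$.
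\end{proof}

Let $S$ be the derived group of the connected centralizer of $\cO$ in $\Sp(\Lambda_\Q)$. In each application below, $S$ is $\Q$-simple and $S(\R)$ is noncompact. By (a) and the Borel density theorem, $G_\ell^0$ then contains $S_{\Q_\ell}$.

Except in case $\cs E$, the commutant of $S$ is $\cO\otimes\Q$. So $D=\cO\otimes\Q$, the fourfold $A$ is simple and non-CM, and Theorem~\ref{mz} places it in the intended row. We make the corresponding check for case $\cs E$ in \S\ref{unitary}.

\subsection{Cases $\cs A$, $\cs B$, $\cs C$, $\cs F$, and $\cs G$}

Here part (a) of the lemma suffices. We specify a symplectic $\cO$-lattice $\Lambda$ and let $A_0$ be any algebraic point of the corresponding moduli space.

For a totally real Galois field $F$ of degree $e\mid4$, take $\Lambda=\cO_F^{8/e}$ with the trace of the standard symplectic form. The Galois group acts symplectically on coordinates. Choosing it to be $1$, $C_2$, $C_4$, or $C_2^2$ settles cases $\cs A$--$\cs C$.

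For cases $\cs F$ and $\cs G$, let $\Gamma\subset L^\times\rtimes\Aut(L)$ be one of the groups of \S\ref{indef}, with $L$ imaginary quadratic, biquadratic, or equal to $\Q(\zeta_5)$. Let $F$ be the real subfield of $L$, of degree $e$.

By averaging, $\Gamma$ preserves a form $\Tr_{F/\Q}(mx\bar x)$ on $L$ with $m$ totally positive. This says that $c\bar cm=\sigma(m)$ for all $c\sigma\in\Gamma$. Hence $\Gamma$ acts on the totally indefinite algebra
\[
D=L\oplus Lj,\qquad j^2=m,
\]
by $a+bj\mapsto\sigma(a)+\sigma(b)cj$. We make $D$ a division algebra by multiplying $m$ by a large rational prime lying below a prime of $F$ that is inert in $L$.

Choose $\mu\in L^\times$ with $\bar\mu=-\mu$, taking it in an imaginary quadratic subfield if there is one, and $\mu=\zeta_5-\zeta_5^{-1}$ otherwise. Then $\gamma(\mu)=\epsilon_\gamma\mu$ with $\epsilon_\gamma\in\cO_F^\times$ for every $\gamma\in\Gamma$.

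There is a $\Gamma$-stable Eichler order $R\subset D$. Indeed, the stabilizer in $\Gamma$ of a prime of $F$ fixes a vertex or an edge of the local tree of maximal orders. These local orders can be chosen equivariantly, and at almost all primes they can be taken from a single global maximal order. Since $D$ is totally indefinite, Eichler's norm theorem gives $\Nrd(R^\times)=\cO_F^\times$. Choose $u_\gamma\in R^\times$ of norm $\epsilon_\gamma$.

On $R$ consider the alternating form
\[
\psi(x,y)=\Tr_{F/\Q}\Trd(\mu x\bar y),
\]
scaled to be integral. The adjoint of left multiplication by $a$ is left multiplication by $a^*=\mu^{-1}\bar a\mu$. The map $\delta_\gamma(x)=\gamma(x)u_\gamma$ preserves $\psi$, because
\[
\mu\,\delta_\gamma(x)\overline{\delta_\gamma(y)}=\epsilon_\gamma\mu\,\gamma(x\bar y)=\gamma(\mu x\bar y).
\]
It conjugates left multiplication by $a$ into left multiplication by $\gamma(a)$. Lemma~\ref{family}, with $\cO=R\cap R^*$ and $\Lambda=R^{2/e}$, now gives $\Gamma\subseteq\Gamma_A$.

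\subsection{Cases $\cs D$, $\cs E$, and $\cs W$}\label{unitary}

Let $\omega$ be a primitive cube root of unity. Let $E_i$ and $E_\omega$ be elliptic curves over $\Q$ with CM by $\Z[i]$ and $\Z[\omega]$. For either curve $E$, with CM order $\cO$, take $A_0=E^4$ with the product polarization.

If $\cO$ acts by $(a,a,a,\bar a)$, complex conjugation is a symmetry acting nontrivially on $\cO$. This settles case $\cs D$.

If $\cO$ acts by $(a,a,\bar a,\bar a)$, we are in case $\cs W$. Complex conjugation gives a reflection in $\Or(2)$. For $\zeta\in\cO^\times$, the automorphism $(\zeta,1,1,1)$ gives the rotation $\zeta$. We obtain $D_4$ and $D_6$, and hence all ten groups.

For case $\cs E$ we use two examples over $\Q$.
\begin{itemize}
\item Let $J$ be the Jacobian of $y^2=x^5+1$. Let $\cO=\Z[\zeta_5]$ act on $A_0=J^2$ by $(a,\gamma(a))$, where $\gamma$ has order four.
\item Let $\cO=\Z[i]\otimes\Z[\omega]$ act on $A_0=(E_i\otimes_\Z\Z[\omega])\times(E_\omega\otimes_\Z\Z[i])$. Polarize the factors using the norm forms, and let $G_\Q$ act on both terms of each tensor product.
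\end{itemize}
In each example the two CM types share exactly one embedding, so the multiplicities are $(2,0),(1,1)$. The group $G_\Q$ acts on $\cO$ through $C_4$ and $C_2^2$, respectively.

It remains to check that the resulting $A$ has no extra endomorphisms. Its Tate module is geometrically a sum of four irreducible two-dimensional representations of $S$, indexed by the embeddings of $\cO$. Only summands with conjugate indices are isomorphic under $S$.

By (b) and the theory of complex multiplication, $G_\ell^0$ also contains the Mumford--Tate torus of $A_0$. Its Hodge cocharacter separates the pair of summands with multiplicities $(2,0)$, and a Galois conjugate of that cocharacter separates the other pair. So the commutant of $G^0_\ell$ has dimension four, as required.

\subsection{Case $\cs H$}

We must realize $C_2\times S_4$ and $C_2\times D_6$. Let $\cO$ be one of the following maximal quaternion orders, with the indicated subrings.
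\begin{itemize}
\item The Hurwitz order, with $R_1=\Z[i]$ and $R_2=\Z[i+j]\simeq\Z[\sqrt{-2}]$. Put $p=2$.
\item The order $\Z[\omega]+\Z[\omega]j$, where $j^2=-1$ and $j\omega=\bar\omega j$, with $R_1=\Z[\omega]$ and $R_2=\Z[j]$. Put $p=3$.
\end{itemize}
Conjugation by the elements of $\cO$ of norm $1$ or $p$ gives the group $\Aut(\cO)$, which is $S_4$ or $D_6$, respectively. The elements of norm $p$ all generate the same two-sided ideal.

For $r=1,2$, let $M_r=R_r\otimes\Q$, and let $E_r$ be an elliptic curve over $\Q$ with CM by $R_r$. Set
\[
B_r=\cO\otimes_{R_r}E_r,\qquad A_0=B_1\times B_2.
\]
We polarize $B_r$ by the reduced norm and let $\cO$ act on the left.

The centralizer of $\cO$ contains the product of the norm-one tori of $M_1$ and $M_2$. In terms of their characters $e_1,e_2$, the two simple factors of $S$ have roots $\pm(e_1+e_2)$ and $\pm(e_1-e_2)$. As $M_1\not\simeq M_2$, the Galois group exchanges these factors. Thus $S$ is $\Q$-simple. Its group of real points $\SO^*(4)$ is noncompact.

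Let $\sigma\in G_\Q$, and let $\gamma\in\cO$ have norm $1$ or $p$. Suppose that $\nu\in\cO$ has the same norm as $\gamma$ and that conjugation by $\nu$ induces $\sigma$ on $M_r$. Then $f(x)=\gamma x\nu^{-1}$ is a norm-preserving bijection of $\cO$, and is $\sigma$-semilinear for the right action of $R_r$. So $f\otimes\sigma$ is a symmetry of $B_r$ that acts on $\cO$ as conjugation by $\gamma$. The following choices of $\nu$ are available.
\[
\begin{array}{c|c|c|c}
p&R_r&\sigma|_{M_r}=1&\sigma|_{M_r}\ne1\\\hline
2&\Z[i]&1,\ 1+i&ij,\ (1+i)ij\\
2&\Z[i+j]&1,\ i+j&ij,\ (i+j)ij\\
3&\Z[\omega]&1,\ \sqrt{-3}&j,\ \sqrt{-3}\,j\\
3&\Z[j]&1&\sqrt{-3}
\end{array}
\]
For each $\gamma$, at least one value of $\sigma|_{M_2}$ is available, and both values of $\sigma|_{M_1}$ are. We therefore get two symmetries of $A_0$ that induce $\gamma$, agree on $M_2$, and differ on $M_1$.

Finally we compute their images in $C_2$. The orthogonal space $\C^4$ of Lemma~\ref{norm} is the orthogonal sum of two planes, one for each $B_r$. The isotropic lines in the $r$th plane are the eigenspaces of $M_r$. A symmetry exchanges them, and so has determinant $-1$ on that plane, exactly when $\sigma|_{M_r}\ne1$. Our two symmetries thus have opposite determinants. Lemma~\ref{family} gives $\Gamma_A=C_2\times\Aut(\cO)$.

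\subsection{Case $\cs M$}

\begin{proposition}
Some fourfold in case $\cs M$ has $\Gamma_A=C_3$.
\end{proposition}

\begin{proof}
Let $F=\Q(\cos(2\pi/7))$. Let $B$ be a quaternion algebra over $F$ ramified at two real places and nowhere else. The norm-one units of a maximal order, modulo $\pm1$, form the $(2,3,7)$ triangle group \cite{Ta}. The corestriction of $B$ to $\Q$ is split, so Mumford's construction \cite{Mu} applies.

Put $Y=\mathbb P^1\setminus\{0,1,\infty\}$. Since $\pi_1(Y(\C))$ is free, its map onto the triangle group lifts to the units. We obtain a family $\cA\to Y$ of fourfolds. It comes from a Shimura curve, so it is defined over $\Qbar$. Its geometric monodromy is $\theta_1\otimes\theta_2\otimes\theta_3$, where the $\theta_r$ are irreducible unimodular representations of rank two, indexed by the embeddings of $F$. We work with $\ell=2$, which is inert in $F$.

\emph{The family is isogenous to its conjugates.} An element $\sigma\in G_\Q$ acts on the profinite geometric fundamental group of $Y$. It sends each of the three standard generators to a conjugate of its $\chi(\sigma)$th power, where $\chi$ now denotes the full cyclotomic character. These generators have finite order under $\theta_r$, so their traces are replaced by Galois conjugates. An irreducible unimodular representation of rank two is determined by these three traces. Hence $\sigma$ permutes the $\theta_r$, and ${}^\sigma\!\cA$ and $\cA$ have isomorphic geometric monodromy.

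The intertwining maps form a line. Over a number field where both families are defined, the Galois group acts on this line by a character. The two Weil pairings have the same multiplier, so the square of this character is trivial. Faltings's isogeny theorem for finitely generated fields \cite{FW} now gives an isogeny between the generic fibers over $\Qbar(t)$, and it extends over $Y$.

\emph{Descent.} By specialization, choose $t\in Y(\Q)$ such that $A'=\cA_t$ has the connected $2$-adic monodromy group of the family. Then $A'$ is in case $\cs M$, and it is isogenous to all its Galois conjugates.

Choose a locally constant system of quasi-isogenies $\phi_\sigma\colon{}^\sigma\!A'\to A'$. The cocycle $\phi_\sigma\,{}^\sigma\phi_\tau\,\phi_{\sigma\tau}^{-1}$ defines a class in $H^2(G_\Q,\Q^\times)$, and taking degrees shows that $8$ kills it. The class therefore vanishes on a Sylow pro-$3$ subgroup, and hence on an open subgroup $G_k$ of index prime to $3$. By Ribet's descent theorem \cite[Theorem~8.2]{Ri}, which applies whenever this class vanishes, $A'$ is isogenous to the base change of a fourfold $A$ over $k$.

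\emph{Disconnectedness.} Some place $v\mid2$ of $k$ has degree prime to $3$. Then $G_{k_v}$ permutes the three embeddings $F\to\C_v$ transitively. These embeddings index the simple factors of $G_2^0$ over $\C_v$.

The Hodge--Tate cocharacter takes values in this group \cite{Sen}. It has exactly two weights on the triple tensor product, so it is noncentral in exactly one factor. It is also fixed by the semilinear operators $\varrho(\sigma)\otimes\sigma$ for $\sigma\in G_{k_v}$. If $G_2$ were connected, every such $\sigma$ would fix the embedding indexing that factor, which is impossible. So $\Gamma_A$ has order three for $\ell=2$, and hence for every $\ell$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Correspondence with Galois types}

\begin{proof}[Proof of Theorem~\ref{types}]
A Galois type is a conjugacy class of finite subgroups of $\Aut(D_\R)$, or equivalently of its maximal compact subgroup $\Aut(D_\R,*)$.

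In cases $\cs B,\cs C,\cs E,\cs F,\cs G$ the algebra $D_\R$ determines the row. Lemma~\ref{norm} then matches the $78$ groups in these rows with $78$ Galois types.

For $D_\R=\R$ there is one type and there are three groups. For $D_\R=\C$ there are two types, each with six groups. For $D_\R=\mathbb H$ there are eleven types, which share $32$ groups and have at least two each. The total is $78+1+2+11=92$.
\end{proof}

\begin{thebibliography}{FKRS}\small
\bibitem[Bo]{Bo} F. Bogomolov, Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques, \emph{C. R. Acad. Sci. Paris} 290 (1980).
\bibitem[CLV]{CLV} V. Cantoral-Farf\'an, D. Lombardo, and J. Voight, Monodromy groups of Jacobians with definite quaternionic multiplication, preprint.
\bibitem[De]{De} P. Deligne, Hodge cycles on abelian varieties, in \emph{Lecture Notes in Math.} 900, Springer, 1982.
\bibitem[FW]{FW} G. Faltings, G. W\"ustholz, et al., \emph{Rational points}, Vieweg, 1984, Chapter VI.
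\bibitem[FKRS]{FKRS} F. Fit\'e, K. S. Kedlaya, V. Rotger, and A. V. Sutherland, Sato--Tate distributions and Galois endomorphism modules in genus 2, \emph{Compos. Math.} 148 (2012).
\bibitem[FKS]{FKS} F. Fit\'e, K. S. Kedlaya, and A. V. Sutherland, Sato--Tate groups of abelian threefolds, arXiv:2106.13759.
\bibitem[GGL]{GGL} A. Gallese, H. Goodson, and D. Lombardo, Monodromy groups and exceptional Hodge classes, II: Sato--Tate groups, arXiv:2507.02535.
\bibitem[MZ]{MZ} B. Moonen and Yu. Zarhin, Hodge classes and Tate classes on simple abelian fourfolds, \emph{Duke Math. J.} 77 (1995).
\bibitem[Mu]{Mu} D. Mumford, A note of Shimura's paper ``Discontinuous groups and abelian varieties'', \emph{Math. Ann.} 181 (1969).
\bibitem[Pi]{Pi} R. Pink, $\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture, \emph{J. Reine Angew. Math.} 495 (1998).
\bibitem[Ri]{Ri} K. Ribet, Abelian varieties over $\Q$ and modular forms, in \emph{Progr. Math.} 224, Birkh\"auser, 2004.
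\bibitem[Sen]{Sen} S. Sen, Lie algebras of Galois groups arising from Hodge--Tate modules, \emph{Ann. of Math.} 97 (1973).
\bibitem[Se81]{Se81} J.-P. Serre, Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981, \emph{\OE uvres} IV, no.~133.
\bibitem[Se97]{Se97} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.
\bibitem[SZ]{SZ} A. Silverberg and Yu. Zarhin, Connectedness extensions for abelian varieties, \emph{Math. Z.} 228 (1998).
\bibitem[Ta]{Ta} K. Takeuchi, Commensurability classes of arithmetic triangle groups, \emph{J. Fac. Sci. Univ. Tokyo} 24 (1977).
\end{thebibliography}
\end{document}
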